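\documentclass{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathsf d^*}
\newcommand{\D}{\mathsf D}
\newcommand{\M}{\mathsf M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title[The size of the largest half-factorial sets]{The size of the largest half-factorial sets in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a finite abelian group $G$ is half-factorial if, for each zero-sum sequence over it, all factorizations into minimal zero-sum sequences have the same length. The largest cardinality $\mu(G)$ of such a set governs the number of algebraic integers with few factorization lengths. It has been studied since the 1970s, but its rough size was known only for special families of groups. Write $G\cong C_n\oplus G'$ with $n=\exp(G)$, let $r$ be the rank of $G$, and let $M$ be the largest order of a subgroup of $G'$ whose invariant factors $n_i$ satisfy $\sum (n_i-1)<n$. We prove that, for all finite abelian groups, $\log\mu(G)$ lies between two absolute constant multiples of $\log(r\tau(n)M)$, where $\tau$ is the divisor function. For all $p$-groups we obtain the sharper estimate $\mu(G)=M\exp(O((\log\log|G|)^2))$. For every fixed exponent, $\mu(G)$ grows linearly with the rank.
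\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{1}

Let $G$ be a finite abelian group and let $G_0\subset G$. Every zero-sum sequence over $G_0$ is a product of minimal zero-sum sequences, and $G_0$ is called half-factorial if the number of factors is always determined by the sequence. A Krull monoid with class group $G$ is half-factorial precisely when the classes containing prime divisors form a half-factorial set. We denote by
\[
\mu(G)=\max\{|G_0| \mid G_0\subset G \text{ is half-factorial}\}
\]
the largest possible number of such classes.

This invariant comes from analytic number theory. Consider a number field with class group $G$, where $|G|\ge 3$, and fix $k\in\N$. The number of non-associated integers of norm at most $x$ which have at most $k$ factorization lengths has the order of magnitude
\[
x(\log x)^{-1+\mu(G)/|G|}(\log\log x)^{\psi}
\]
for some $\psi\ge 0$ depending on $G$ and $k$ (see \cite[Chapter 9]{GHK}). The problem of finding $\mu(G)$ goes back to \'Sliwa \cite{Sl} and Narkiewicz \cite{Na}, and we refer to \cite[Section 6.7]{GHK} for its background. We are concerned with its asymptotic form.

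\begin{problem}\label{problem}
Determine the growth of $\mu(G)$ in terms of the invariant factors of $G$.
\end{problem}

It is classical that $\mu(C_{p^k})=k+1$ for a prime $p$. Geroldinger and Kaczorowski \cite{GK} proved that $\mu(C_p^r)=1+rp/2$ for even $r$, and Plagne and Schmid \cite{PS1} completed the case of elementary $p$-groups. In \cite{PS2} they showed that $\mu(C_n)$ has the order of magnitude of $\tau(n)$, the number of divisors of $n$. These cases give a misleading picture, because Gao and Geroldinger \cite{GG} found much larger half-factorial sets in other $p$-groups. A general upper bound is the maximal size of a weakly half-factorial set, which was determined by Radziejewski and Schmid \cite{RS}. However, this bound is never smaller than $|G|/\exp(G)$, so it is exponential in the rank. To our knowledge, even the order of magnitude of $\log\mu(G)$ was unknown, already for $p$-groups.

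We determine this order of magnitude for all groups, and we determine $\mu(G)$ up to a factor $|G|^{o(1)}$ for all $p$-groups. For $H\cong C_{n_1}\oplus\ldots\oplus C_{n_k}$ with $1<n_1\mid\ldots\mid n_k$, let $\dd(H)=\sum_{i=1}^k(n_i-1)$. If $G\cong C_n\oplus G'$ with $n=\exp(G)$, we define
\[
\M(G)=\max\{|H| \mid H \text{ is a subgroup of } G' \text{ with } \dd(H)<n\}\,.
\]
This number is read off from the invariant factors of $G$ and involves no zero-sum problem. For $p$-groups it is given by the closed formula \eqref{formula}.

\begin{theorem}\label{main}
Let $G$ be a nontrivial finite abelian group of rank $r$ and exponent $n$, and let $M=\M(G)$.
\begin{enumerate}
\item We have $M^{1/192}\le\mu(G)\le r\,\tau(n)\,M^7$, and there is an absolute constant $c>0$ such that
\[
c\log\big(r\,\tau(n)\,M\big)\le\log\mu(G)\le 7\log\big(r\,\tau(n)\,M\big)\,.
\]
\item If $G$ is a $p$-group and $\lambda=\log_2(2M)$, then
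\[
M\le\mu(G)\le r\,\tau(n)\,\lambda^{2\log_2\lambda+4}\,M\,.
\]
In particular, $\mu(G)=M\exp\big(O((\log\log|G|)^2)\big)$ as $|G|\to\infty$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

For homocyclic groups we also obtain the dependence on the rank. Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity.

\begin{corollary}\label{cor}
Let $n\ge 2$, let $p$ be the smallest prime divisor of $n$, and let $s=\frac{n-1}{p-1}$.
\begin{enumerate}
\item If $n\to\infty$ through prime powers, then $\mu(C_n^r)=r\,\M(C_n^r)^{1+o(1)}$, uniformly in $r\ge 2$.
\item The limit $\gamma(n)=\lim_{r\to\infty}\mu(C_n^r)/r$ exists, and $1\le\gamma(n)\le\Omega(n)p^s$. If $n$ is even or a prime power, then $\gamma(n)\ge p^s/(s+1)$.
\end{enumerate}
\end{corollary}

The upper bounds follow from a result on arbitrary subsets of finite abelian groups, which says that a large set carries a long minimal zero-sum sequence (Propositions \ref{general} and \ref{pgroup}). It is an analogue of the theorem of Erd\H os and Gallai \cite{EG} that a dense graph has a long cycle. Section \ref{2} contains the notation and the reduction to this result, which is proved in Section \ref{3}. Large half-factorial sets are constructed in Section \ref{4}. We deduce Theorem \ref{main} and Corollary \ref{cor} in Section \ref{5}. We do not obtain the exact value of $\mu(G)$, and Section \ref{6} describes what remains open.

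\section{Background on zero-sum sequences and half-factorial sets}\label{2}

We follow the notation of \cite{GHK}. All groups are finite, abelian, and written additively. We write $\N$ for the set of positive integers, $\N_0=\N\cup\{0\}$, and $[a,b]=\{x\in\Z\mid a\le x\le b\}$. Logarithms without a base are natural. We use Bernoulli's inequality in the form
\begin{equation}\label{bern}
1+x\le(1+y)^{x/y}\qquad\text{for real numbers } x\ge y>0\,.
\end{equation}

\medskip
\noindent{\bf Groups.}
For $d\in\N$, let $G[d]=\{g\in G\mid dg=0\}$. Recall that every quotient of $G$ is isomorphic to a subgroup of $G$, and that every cyclic subgroup of order $\exp(G)$ is a direct summand. For $N\in\N$, we set
\[
\M_N(G)=\max\{|H|\mid H \text{ is a subgroup of } G \text{ with } \dd(H)<N\}\,.
\]
Thus $\M(G)=\M_n(G')$ if $G\cong C_n\oplus G'$ and $n=\exp(G)$. If $N\ge\exp(G)$, then a largest cyclic subgroup shows that $\M_N(G)\ge\exp(G)$.

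For $p$-groups, $\dd$ is additive on direct sums. Enlarging a cyclic summand from order $p^j$ to order $p^{j+1}$ multiplies the order of the group by $p$ and adds $p^j(p-1)$ to $\dd$, so it is optimal to take the cheapest steps first. Hence, for a $p$-group $G$, we have $\M_N(G)=|G|$ if $\dd(G)<N$, and otherwise
\begin{equation}\label{formula}
\M_N(G)=|G[q]|\;p^{\left\lfloor\frac{N-1-\dd(G[q])}{q(p-1)}\right\rfloor},
\end{equation}
where $q\ge 1$ is the largest power of $p$ with $\dd(G[q])<N$.

\medskip
\noindent{\bf Sequences.}
Let $X\subset G$ be nonempty. A sequence over $X$ is an element $S=g_1\ldots g_k$ of the free abelian monoid $\mathcal F(X)$. Its length, sum, and cross number are
\[
|S|=k\,,\qquad \sigma(S)=\sum_{i=1}^kg_i\,,\qquad \mathsf k(S)=\sum_{i=1}^k\frac1{\ord(g_i)}\,.
\]
We write $T\mid S$ if $T$ is a subsequence of $S$. The sequence $S$ is zero-sum free if no nonempty subsequence has sum zero. It is an atom (or a minimal zero-sum sequence) if it is nonempty, $\sigma(S)=0$, and all proper subsequences are zero-sum free. The Davenport constant $\D(X)$ is the largest length of an atom over $X$.

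For a field $\Bbbk$, the elements of the group algebra $\Bbbk[G]$ are written as $P=\sum_{g\in G}P(g)\mathsf x^g$, and $\supp(P)=\{g\in G\mid P(g)\ne0\}$. For $U\subset G$ and $b\in\N$, let $U^{+b}=U+\ldots+U$ be the $b$-fold sumset. The following published results will be used.

\begin{lemma}\label{known}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item A nonempty set $G_0\subset G$ is half-factorial if and only if every atom over $G_0$ has cross number $1$.
\item If $G$ is a $p$-group, then every product of more than $\dd(G)$ factors of the form $\mathsf x^g-1$ vanishes in $\mathbb F_p[G]$, and $\D(G)=\dd(G)+1$.
\item If $\emptyset\ne U\subset G$, $b\in\N$, and $K$ is the stabilizer of $U^{+b}$, then $|U^{+b}|\ge b|U+K|-(b-1)|K|$.
\item Every sequence of length $2m-1$ over $C_m$ has a zero-sum subsequence of length $m$.
\item A binary linear code of length $4k$ and dimension greater than $2k$ contains a word of weight $2k$.
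\item There is an absolute constant $c_0>0$ such that $\mu(C_n)\ge c_0\tau(n)$ for all $n\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. is due to Skula, \'Sliwa, and Zaks (see \cite[Proposition 6.7.3]{GHK}), and 2. is due to Olson \cite{Ol}. Items 3. and 4. are the theorems of Kneser and of Erd\H os, Ginzburg, and Ziv (see \cite[Chapter 5]{GHK}). For 5. see \cite{EFIN}, and for 6. see \cite{PS2}.
\end{proof}

By Lemma \ref{known}.1, a half-factorial set stays half-factorial when $0$ is added, and the union of half-factorial subsets of $G_1$ and $G_2$ is half-factorial in $G_1\oplus G_2$. Therefore
\begin{equation}\label{super}
\mu(G_1\oplus G_2)-1\ge(\mu(G_1)-1)+(\mu(G_2)-1)\,.
\end{equation}
In particular, $\mu(G)\ge r+1$ if $G$ has rank $r$. Furthermore, a set of elements of the same order $d$ is half-factorial if and only if all atoms over it have length $d$.

\begin{lemma}\label{reduction}
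Let $G=C_n\oplus G'$ with $n=\exp(G)$. Then
\[
\mu(G)\le\tau(n)\max\{|X|\mid \emptyset\ne X\subset G',\ \D(X)\le n\}\,.
\]
\end{lemma}

\begin{proof}
Let $d\mid n$ and let $E\subset G$ be a nonempty half-factorial set of elements of order $d$. It suffices to find $X\subset G'$ with $|X|=|E|$ and $\D(X)\le d$. Choose $e\in E$ and consider the canonical map $\pi\colon G[d]\to G[d]/\langle e\rangle$. Since $\langle e\rangle$ is a direct summand of $G[d]\cong C_d\oplus G'[d]$, the quotient is isomorphic to $G'[d]$. We show that $X=\pi(E)$ has the required properties.

If $g,g'\in E$ and $g'=g+ae$ with $a\in[1,d-1]$, then $g'g^{d-1}e^{d-a}$ is a zero-sum sequence over $E$ whose length is not divisible by $d$. This is impossible, so $\pi$ is injective on $E$.

Let $T\in\mathcal F(E)$ be such that $\pi(T)$ is an atom, and choose $a\in[0,d-1]$ with $\sigma(Te^a)=0$. If $Te^a$ is split into two zero-sum sequences, then one of them contains all terms of $T$. The other one divides $e^a$ and is therefore empty. Thus $Te^a$ is an atom, and $|T|\le d$.
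\end{proof}

\section{Towers and sets with small Davenport constant}\label{3}

Throughout this section, let $G$ be nontrivial and let $X\subset G$ be nonempty. We will generate an increasing chain of subgroups by elements of $X$, each time using a coset that contains as many elements as possible. A long atom is then built by running through the chain backwards.

\begin{definition}\label{tower}
Let $t\in\N_0$, let $F_1,\ldots,F_t$ be nonempty subsets of $X$, and set $H_i=\langle F_1\cup\ldots\cup F_i\rangle$ for $i\in[0,t]$. We call $(F_1,\ldots,F_t)$ a \emph{tower} in $X$ if
\begin{itemize}
\item for each $i\in[1,t]$, the set $F_i$ lies in one coset of $H_{i-1}$, and this coset is not $H_{i-1}$;
\item $|F_j\cap(g+H_{i-1})|\le|F_i|$ for all $g\in G$ and all $1\le i\le j\le t$.
\end{itemize}
We write $m_i=[H_i:H_{i-1}]\ge2$. A set $Y\subset X$ is \emph{dominated} by the tower if $|Y\cap(g+H_{i-1})|\le|F_i|$ for all $g\in G$ and all $i\in[1,t]$.
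\end{definition}

The symbols $H_i$ and $m_i$ always refer to the tower under consideration. The group $H_i/H_{i-1}$ is cyclic and is generated by the coset containing $F_i$. Initial segments of towers are towers, and the empty tower dominates every subset of $X$. If $Y$ is dominated by $(F_1,\ldots,F_t)$ with $t\ge1$, then
\begin{equation}\label{dom}
|Y\cap(g+H_t)|\le m_t|F_t|\qquad\text{for all } g\in G\,.
\end{equation}

\begin{lemma}\label{extend}
Let $Y$ be dominated by the tower $(F_1,\ldots,F_t)$ and let $\theta\ge2$. Then there are a tower $(F_1,\ldots,F_{t'})$ extending it and a decomposition $Y=Y_t\cup\ldots\cup Y_{t'}$ such that
\begin{enumerate}
\item $F_i\subset Y$ and $m_i\ge\theta$ for all $i\in[t+1,t']$;
\item for each $j\in[t,t']$, the set $Y_j$ is dominated by $(F_1,\ldots,F_j)$, and all its elements have order less than $\theta$ modulo $H_j$.
\end{enumerate}
\end{lemma}

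\begin{proof}
Suppose that $F_1,\ldots,F_i$ are defined, where $i\ge t$. Let $Z_i$ be the set of elements of $Y$ which have order at least $\theta$ modulo $H_i$. If $Z_i=\emptyset$, we stop and set $t'=i$. Otherwise, let $F_{i+1}$ be a largest intersection of $Z_i$ with a coset of $H_i$. Then $m_{i+1}\ge\theta$, so the process terminates. Note that $Y\supset Z_t\supset\ldots\supset Z_{t'}=\emptyset$. We set $Y_t=Y\setminus Z_t$ and $Y_j=Z_{j-1}\setminus Z_j$ for $j\in[t+1,t']$.

Let $j\in[t+1,t']$ and $i\in[1,j]$. Then $Z_{j-1}$ has at most $|F_i|$ elements in each coset of $H_{i-1}$. For $i\le t$ this holds because $Z_{j-1}\subset Y$, and for $i>t$ it holds because $Z_{j-1}\subset Z_{i-1}$. Since $F_j$ and $Y_j$ are subsets of $Z_{j-1}$, all assertions follow.
\end{proof}

For a nonempty set $W\subset\Z/m\Z$, let $\max W$ be the largest integer in $[0,m-1]$ whose class lies in $W$.

\begin{proposition}\label{descent}
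Let $(F_1,\ldots,F_t)$ be a tower in $X$ with $t\ge1$. Then there are $\ell\in\N_0$, indices $t=i_0>i_1>\ldots>i_\ell\ge1$, positive integers $b_0=m_t,b_1,\ldots,b_\ell$, and sets $U_\nu\subset\Z/m_{i_\nu}\Z$ with $|U_\nu|\ge2$ for $\nu\in[1,\ell]$, such that
\begin{enumerate}
\item $|F_{i_{\nu-1}}|\le|U_\nu|\,|F_{i_\nu}|$ for all $\nu\in[1,\ell]$, and $|F_{i_\ell}|=1$; in particular, $|F_t|\le|U_1|\cdots|U_\ell|$;
\item for each $\nu\in[1,\ell]$, we have $b_\nu=\max\big(z_\nu+U_\nu^{+b_{\nu-1}}\big)$ for some $z_\nu\in\Z/m_{i_\nu}\Z$;
\item $b_0+\ldots+b_\ell\le\D(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $i\in[1,t]$, fix $f_i\in F_i$, and let $\varphi_i\colon H_i\to\Z/m_i\Z$ be the homomorphism with kernel $H_{i-1}$ which maps all elements of $F_i$ to $1$. Along with the required data, we construct sequences $S_j\in\mathcal F(F_j)$ such that
\begin{equation}\label{shape}
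|S_t|=m_t\,,\qquad |S_j|<m_j\ \text{ for } j<t\,,\qquad |S_{i_\nu}|=b_\nu\,,\qquad \sigma(S_1\ldots S_t)=0\,.
\end{equation}
At stage $\nu$, the numbers $i_\nu$, $b_\nu$ and the sequences $S_j$ with $j>i_\nu$ are defined, and their product $R=\prod_{j>i_\nu}S_j$ satisfies
\begin{equation}\label{stage}
\sigma(RT)\in H_{i_\nu-1}\qquad\text{for all } T\in\mathcal F(F_{i_\nu}) \text{ with } |T|=b_\nu\,.
\end{equation}
This holds at stage $0$, where $R$ is empty and $b_0=m_t$.

Suppose we are at stage $\nu$. Write $F=F_{i_\nu}$, $f=f_{i_\nu}$, $b=b_\nu$, and let $T$ range over the sequences of length $b$ over $F$. Let $i\in[0,i_\nu-1]$ be minimal such that $F$ lies in one coset of $H_i$. Then $\sigma(RT)+H_i$ does not depend on $T$. Hence we can choose $S_j=f_j^{a_j}$ with $a_j\in[0,m_j-1]$, successively for $j=i_\nu-1,\ldots,i+1$, such that $R'=RS_{i_\nu-1}\ldots S_{i+1}$ satisfies $\sigma(R'T)\in H_i$ for all $T$.

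If $i=0$, then $|F|=1$. We set $\ell=\nu$ and $S_{i_\nu}=f^b$, and the construction is complete. If $i\ge1$, we set
\[
i_{\nu+1}=i\,,\qquad U_{\nu+1}=\varphi_i(f-F)\,,\qquad z_{\nu+1}=-\varphi_i\big(\sigma(R'f^b)\big)\,.
\]
The set $F$ meets exactly $|U_{\nu+1}|$ cosets of $H_{i-1}$. So $|U_{\nu+1}|\ge2$ by the minimality of $i$, and $|F|\le|U_{\nu+1}|\,|F_i|$ by the definition of a tower. As $T$ varies, $-\varphi_i(\sigma(R'T))$ runs through $z_{\nu+1}+U_{\nu+1}^{+b}$. Let $b_{\nu+1}\in[1,m_i-1]$ be the maximum of this set, and let $S_{i_\nu}$ be a sequence $T$ for which it is attained. Adding any $b_{\nu+1}$ terms from $F_i$ to $R'S_{i_\nu}$ gives a sum in $H_{i-1}$. This is \eqref{stage} for $\nu+1$.

We have obtained 1., 2., and \eqref{shape}. Let $T_1\ldots T_t$ be a nonempty zero-sum sequence with $T_j\mid S_j$ for all $j$, and let $j$ be maximal such that $T_j$ is nonempty. Applying $\varphi_j$ gives $m_j\mid|T_j|$, whence $j=t$ and $T_t=S_t$. Thus $S_1\ldots S_t$ is not a product of two nonempty zero-sum sequences. It is therefore an atom, and 3. follows.
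\end{proof}

\begin{lemma}\label{residue}
Let $m\ge2$ have smallest prime divisor $p$, let $U\subset\Z/m\Z$ with $|U|\ge2$, let $b\in\N$ and $z\in\Z/m\Z$, and set $b'=\max(z+U^{+b})$.
\begin{enumerate}
\item $b'\ge|U|-1$ and $b'\ge\min\{b,\,m-m/p\}$.
\item Suppose that $m$ is a power of $p$, and let $q$ be the smallest power of $p$ with $q\ge|U|$. If $b\ge p$, or if $b=p-1$ and $|U|\le p$, then $b'\ge q-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the stabilizer of $U^{+b}$, and suppose that $U$ meets exactly $c$ cosets of $K$. By Lemma \ref{known}.3,
\[
b'+1\ge|U^{+b}|\ge\big(b(c-1)+1\big)|K|\ge c|K|\ge|U|\,.
\]

1. The first inequality has just been shown. If $K$ is trivial, then $c\ge2$ and hence $b'\ge b$. Otherwise $z+U^{+b}$ contains a coset of $K$, and $b'\ge m-m/|K|\ge m-m/p$.

2. Let $q'$ be the smallest power of $p$ with $q'\ge c$. We have $q'\le b(c-1)+1$. Indeed, this is clear if $c\le p$, and if $c>p$, then $b\ge p$ and $q'\le p(c-1)$. Since $q'|K|$ is a power of $p$ and is at least $|U|$, we obtain $b'+1\ge q'|K|\ge q$.
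\end{proof}

\begin{proposition}\label{general}
Let $G$ have rank $r$, and suppose that $\D(X)\le N$, where $N\in\N$.
\begin{enumerate}
\item If $p$ is the smallest prime divisor of $|G|$, then $|X|\le1+\Omega(|G|)\,p^{(N-1)/(p-1)}$.
\item If $N\ge\exp(G)$, then $|X|\le r\,\M_N(G)^7$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we apply Lemma \ref{extend} to $Y=X$ and the empty tower, with a suitable $\theta$. This yields a tower $(F_1,\ldots,F_t)$ with $t\le\Omega(|G|)$ and a decomposition $X=Y_0\cup\ldots\cup Y_t$. For $j\in[1,t]$, we apply Proposition \ref{descent} to $(F_1,\ldots,F_j)$. By Lemma \ref{residue}.1, the resulting numbers satisfy
\begin{equation}\label{product}
m_j|F_j|\le b_0\prod_{\nu=1}^\ell(1+b_\nu)\qquad\text{and}\qquad b_0+\ldots+b_\ell\le N\,.
\end{equation}

1. Take $\theta=2$. Then $Y_j\subset H_j$ for all $j$, so $|Y_0|\le1$. Let $j\ge1$. We have $b_0-1\ge p-1$, and Lemma \ref{residue}.1 shows inductively that $b_\nu\ge p-1$ for all $\nu$. By \eqref{dom}, \eqref{product}, and \eqref{bern} with $y=p-1$, we obtain $|Y_j|\le p^{(N-1)/(p-1)}$. The assertion follows.

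2. Let $n=\exp(G)$ and $M=\M_N(G)\ge n$. If $\dd(G)<N$, then $|X|\le|G|=M$. Otherwise, let $\theta\ge2$ be the smallest divisor of $n$ with $\dd(G[\theta])\ge N$. Then $|G[d]|\le M$ for every divisor $d<\theta$ of $n$. Hence every quotient of $G$ has at most $nM\le M^2$ elements of order less than $\theta$. By \eqref{dom},
\[
|Y_0|\le M^2\qquad\text{and}\qquad|Y_j|\le M^2m_j|F_j|\quad\text{for } j\in[1,t]\,.
\]
Since all $m_i$ are at least $\theta$, Lemma \ref{residue}.1 shows inductively that $b_\nu\ge\theta/2$ for all $\nu$. Thus \eqref{product} and \eqref{bern} give
\[
m_j|F_j|\le(1+\theta/2)^{2N/\theta}\le\theta^{2N/\theta}\,.
\]

Let $1<k_1\mid k_2\mid\ldots$ be the invariant factors of $G[\theta]$, and let $u$ be minimal with $\sum_{i=1}^u(k_i-1)\ge N$. Then $k_1\cdots k_{u-1}\le M$ and $k_u\le n\le M$. As $k_i\le\theta$, inequality \eqref{bern} yields $k_i\ge\theta^{(k_i-1)/(\theta-1)}$. Therefore $\theta^{N/\theta}\le k_1\cdots k_u\le M^2$, and hence $|Y_j|\le M^6$ for all $j\in[0,t]$. Finally, $t+1\le r\log_2n+1\le rn\le rM$.
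\end{proof}

For $p$-groups we can replace the exponent $7$ by $1$. To do so, we lower $\theta$ step by step, which forces the tower to split as a direct sum.

\begin{proposition}\label{pgroup}
Let $G$ be a $p$-group of rank $r$, let $N\ge\exp(G)$ be a power of $p$, and suppose that $\D(X)\le N$. Then
\[
|X|\le(r+1)^{2\log_2r+4}\,\M_N(G)\,.
\]
\end{proposition}

\begin{proof}
Let $M=\M_N(G)$. We first decompose $X$.

\medskip
\noindent{\bf Claim A:} {\it Let $\kappa\in\N_0$ with $p^\kappa\le N$. Then $X$ is a union of at most $(r+1)^\kappa$ sets $Y$, each of which is dominated by a tower $(F_1,\ldots,F_t)$ in $X$ such that $\Gamma=\langle H_t\cup Y\rangle$ satisfies}
\begin{equation}\label{pure}
(N/p^{\kappa})\Gamma\subset H_t\,,\qquad m_j\Gamma\subset H_{j-1}\quad\text{and}\quad m_j>N/p^{\kappa}\quad\text{for all } j\in[1,t]\,.
\end{equation}

\smallskip
Before proving this, we note a consequence of \eqref{pure}. The group $\Gamma/H_{j-1}$ has exponent $m_j$, so its cyclic subgroup $H_j/H_{j-1}$ is a direct summand. Setting $L=\Gamma/H_t$, we obtain
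\begin{equation}\label{split}
\Gamma\cong C_{m_1}\oplus\ldots\oplus C_{m_t}\oplus L\,,\qquad m_t\mid\ldots\mid m_1\,,\qquad t\le r\,.
\end{equation}

\smallskip
\noindent{\it Proof of {\bf Claim A}.}
For $\kappa=0$, take $Y=X$ and the empty tower. Suppose that $Y$ and its tower satisfy \eqref{pure} and that $p^{\kappa+1}\le N$. We apply Lemma \ref{extend} with $\theta=N/p^\kappa$. Since $\theta\Gamma\subset H_t$, all new indices $m_i$ are equal to $\theta$. For $j\in[t,t']$, the group $\langle H_j\cup Y_j\rangle$ is contained in $\Gamma$, and the elements of $Y_j$ have order dividing $\theta/p$ modulo $H_j$. Thus $Y_j$ and $(F_1,\ldots,F_j)$ satisfy \eqref{pure} for $\kappa+1$. By \eqref{split} we have $t'\le r$, so $Y$ has been divided into at most $r+1$ sets. This proves the claim.

\medskip
We distinguish two cases.

\smallskip
\noindent{\bf Case 1:} $p\ge r$. Then $\dd(G[N/p])\le r(N/p-1)<N$, so $|G[N/p]|\le M$. Let $Y$ be one of the sets given by Claim A for $\kappa=1$. If $t=0$, then $Y\subset G[N/p]$ and $|Y|\le M$.

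Suppose that $t\ge1$. Then $m_j=N$ for all $j\in[1,t]$, and in particular $N\le M$. If we apply Proposition \ref{descent} to $(F_1,\ldots,F_j)$, then $b_0=N$ forces $\ell=0$. Hence $|F_j|=1$ for all $j\in[1,t]$, and $|Y\cap H_t|\le N$ by \eqref{dom}.

Let $F=Y\cap(g+H_t)$ be nonempty, where $g\notin H_t$. We show that $|F|\le N/p$ by applying Proposition \ref{descent} to the tower $(F_1,\ldots,F_t,F)$. If $\ell=0$, then $|F|=1$. Otherwise $|F|\le|U_1|\le q$, where $q$ is the smallest power of $p$ with $q\ge|U_1|$. Since $b_0\ge p$, Lemma \ref{residue}.2 gives $q-1\le b_1\le N-p$, and hence $q\le N/p$.

By \eqref{split}, the group $C_{N/p}\oplus L$ embeds into $G[N/p]$. It follows that $|Y|\le N+|L|N/p\le2M$, and therefore $|X|\le2(r+1)M$.

\smallskip
\noindent{\bf Case 2:} $p<r$. Let $\kappa$ be minimal with $p^\kappa\ge\min\{N,2r^2\}$. Then $p^\kappa\le N$ and $\kappa\le2\log_2r+2$. It suffices to show that $|Y|\le p^2M$ for each set $Y$ given by Claim A. We first find a subgroup $H$ of $G$ with
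\begin{equation}\label{almost}
|Y|\le p|H|\qquad\text{and}\qquad\dd(H)\le N-1+r(N/p^\kappa-1)\,.
\end{equation}
If $t=0$, we take $H=\Gamma$. Suppose that $t\ge1$, apply Proposition \ref{descent}, and for $\nu\in[1,\ell]$ let $q_\nu$ be the smallest power of $p$ with $q_\nu\ge|U_\nu|$. Then $q_\nu\mid m_{i_\nu}$, and all $b_\nu$ are at least $p-1$ by Lemma \ref{residue}.1.

We call $\nu$ exceptional if $b_\nu<q_\nu-1$. Let $\nu$ be exceptional. By Lemma \ref{residue}.2 we have $|U_\nu|>p$, so $b_\nu\ge p$ and $m_{i_\nu}\ge p^2$. By \eqref{split}, $m_{i_{\nu'}}\ge p^2$ for all $\nu'\ge\nu$. Now Lemma \ref{residue}.1 shows inductively that $b_{\nu'}\ge p$ for all $\nu'\ge\nu$, and so no later index is exceptional. Thus there is at most one exceptional index.

Set $q_\nu'=q_\nu/p$ if $\nu$ is exceptional, and $q_\nu'=q_\nu$ otherwise. Since $q_\nu/p<|U_\nu|\le b_\nu+1$, we have $q_\nu'-1\le b_\nu$ in both cases. By \eqref{split}, $\Gamma$ has a subgroup
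\[
H\cong C_{m_t}\oplus C_{q_1'}\oplus\ldots\oplus C_{q_\ell'}\oplus L\,.
\]
Then $|Y|\le m_t|F_t|\,|L|\le p|H|$ by \eqref{dom}, and $\dd(H)\le b_0-1+b_1+\ldots+b_\ell+\dd(L)$. This proves \eqref{almost}.

If $\dd(H)<N$, then $|H|\le M$. Suppose that $\dd(H)\ge N$. Then $p^\kappa\ne N$, so $p^\kappa\ge2r^2$ and $\dd(H)<N+N/(2r)$. Moreover, $\exp(H)>N/r$. Replacing a largest cyclic summand of $H$ by its subgroup of index $p$ lowers $\dd$ by $(1-1/p)\exp(H)>N/(2r)$, and hence to a value below $N$. So $|H|\le pM$ in either case, and $|Y|\le p^2M$.
\end{proof}

\section{Half-factorial cosets}\label{4}

Our lower bounds come from cosets. For $p$-groups this construction is an easy consequence of Olson's theorem, and examples of this kind go back to \cite{GG}. For other groups we need zero-sum subsequences of a prescribed length which need not be a prime power. Sharp results of this type are known for $p$-groups when $p$ is large in terms of $\D(G)/\exp(G)$ (see \cite{He}). We need a weaker statement, but for all groups. We prove it by the group algebra method of Olson \cite{Ol} and of van Emde Boas and Kruyswijk \cite{EK}. The character argument in Lemma \ref{depth}.2 is due to the latter authors (see also \cite{AGP}).

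\begin{definition}
Let $t\ge0$ be a real number. We say that a group $\Gamma$ has \emph{depth at most $t$} if there are a field $\Bbbk$ and a map $a\colon\Bbbk[\Gamma]\times\Gamma\to\Bbbk\setminus\{0\}$ such that the operation
\[
P*g=\big(\mathsf x^g-a(P,g)\big)P
\]
satisfies $1*g_1*\ldots*g_j=0$ whenever $j>t$ and $g_1,\ldots,g_j\in\Gamma$. Here the operations are carried out from left to right.
\end{definition}

\begin{lemma}\label{depth}
Let $\Gamma$ be a group of exponent $m\ge 2$.
\begin{enumerate}
\item If $\Gamma$ is a $p$-group, then it has depth at most $\dd(\Gamma)$.
\item $\Gamma$ has depth at most $m\log|\Gamma|$.
\item If $\Gamma$ has depth at most $t$, then every zero-sum free sequence over $\Gamma$ has length at most $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take $\Bbbk=\mathbb F_p$ and $a=1$, and use Lemma \ref{known}.2.

2. Take $\Bbbk=\mathbb C$. For $P\ne0$, let $Z(P)$ be the nonempty set of characters $\chi$ of $\Gamma$ with $\chi(P)\ne0$. Let $a(P,g)$ be a most frequent value of $\chi(g)$ for $\chi\in Z(P)$, and let $a(0,g)=1$. Since $\chi(g)$ takes at most $m$ values, each operation removes at least the fraction $1/m$ of these characters. Thus $1*g_1*\ldots*g_j\ne0$ implies $1\le|\Gamma|(1-1/m)^j\le|\Gamma|e^{-j/m}$.

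3. If $g_1\ldots g_j$ is zero-sum free, then the coefficient of $\mathsf x^0$ in $1*g_1*\ldots*g_j$ is a product of nonzero scalars.
\end{proof}

\begin{lemma}\label{length}
Let $K$ be a group of exponent $m\ge2$ such that $\Gamma=\Z/m\Z\oplus K$ has depth at most $t$, and let $n\ge3t$ be a positive multiple of $m$. Then every sequence of length $2n$ over $K$ has a zero-sum subsequence of length $n$.
\end{lemma}

\begin{proof}
Replacing each term $g$ by $(1,g)$, we obtain a sequence $S$ over $\Gamma$.

\medskip
\noindent{\bf Claim B:} {\it There is $T\mid S$ with $|T|\le2t$ such that, for every $J\mid ST^{-1}$, there is $I\mid T$ with $\sigma(IJ)=0$.}

\smallskip
\noindent{\it Proof of {\bf Claim B}.}
Choose an ordered subsequence $T_1=g_1\ldots g_j$ of $S$ of maximal length such that $P=1*g_1*\ldots*g_j$ satisfies $P(-\sigma(J_0))\ne0$ for some $J_0\mid ST_1^{-1}$. The empty sequence qualifies, and $j\le t$. Take $J_0$ as short as possible. Then $J_0$ is zero-sum free, so $T=T_1J_0$ has length at most $2t$.

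We assert that $P(-\sigma(J_0J))\ne0$ for all $J\mid ST^{-1}$. Otherwise, take a shortest counterexample and write it as $Jg$. Then $y=-\sigma(J_0J)$ satisfies $P(y)\ne0$ and $P(y-g)=0$. Hence $(P*g)(y)=-a(P,g)P(y)\ne0$, contrary to the maximality of $T_1$. Since every element of $\supp(P)$ is the sum of a subsequence of $T_1$, the claim follows.

\medskip
Now choose $k\ge 0$ maximal such that $ST^{-1}$ has a subsequence $x_1y_1\ldots x_ky_k$ with
\[
Q=1*(y_1-x_1)*\ldots*(y_k-x_k)\ne0\,.
\]
Then $k\le t$. Let $R$ consist of the remaining terms of $ST^{-1}$, and let $L$ be the subgroup generated by their differences. If $xy\mid R$, then $Q*(y-x)=0$, so $\supp(Q)$ is invariant under translation by $y-x$. Thus $\supp(Q)$ contains a coset of $L$. As $\supp(Q)\subset\sum_{i=1}^k\{0,y_i-x_i\}$, there is $h\in\Gamma$ with
\begin{equation}\label{coset}
h+L\subset\{x_1,y_1\}+\ldots+\{x_k,y_k\}\,.
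\end{equation}
By Claim B, there is $I\mid T$ with $\sigma(I)=-h$. The first coordinate shows that $m$ divides $|I|+k$. Hence $u=n-|I|-k$ is a multiple of $m$, and $n\ge3t$ implies that $0\le u\le2n-2t-2k\le|R|$. Choose any $J\mid R$ with $|J|=u$. Its terms are congruent modulo $L$ and $\exp(\Gamma)=m$, so $\sigma(J)\in L$. By \eqref{coset}, there are $z_i\in\{x_i,y_i\}$ with $z_1+\ldots+z_k=h-\sigma(J)$. Then $IJz_1\ldots z_k$ is a zero-sum subsequence of $S$ of length $n$.
\end{proof}

\begin{proposition}\label{cosets}
Let $G=\langle e\rangle\oplus G'$ with $\ord(e)=n=\exp(G)$, and let $K$ be a subgroup of $G'$. Then $e+K$ is half-factorial in each of the following cases.
\begin{enumerate}
\item $G$ is a $p$-group and $\dd(K)<n$.
\item $K$ is cyclic.
\item $K$ is a $p$-group and $6\,\dd(K)\le n$.
\item $6\exp(K)\log|K|\le n$.
\item $n$ is even and $K\cong C_2^{n-1}$.
\end{enumerate}
\end{proposition}

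\begin{proof}
All elements of $e+K$ have order $n$, and the length of every atom over $e+K$ is a multiple of $n$. So we have to exclude atoms of length at least $2n$. In case 1., Lemma \ref{known}.2 gives $\D(\langle e\rangle\oplus K)=n+\dd(K)<2n$.

In the other cases it suffices to show that every sequence $g_1\ldots g_{2n}$ over $K$ has a zero-sum subsequence of length $n$. We may assume that $m=\exp(K)\ge2$. In case 2., we use Lemma \ref{known}.4 to remove $n/m$ zero-sum subsequences of length $m$, one after the other. Cases 3. and 4. follow from Lemma \ref{length}, because by Lemma \ref{depth} the group $\Z/m\Z\oplus K$ has depth at most $2\dd(K)$ and $2m\log|K|$, respectively. In case 5., we apply Lemma \ref{known}.5 to the code $\{(c_i)\in\mathbb F_2^{2n}\mid\sum c_ig_i=0\}$, whose dimension is at least $n+1$.
\end{proof}

\begin{proposition}\label{lower}
Every nontrivial group $G$ contains a half-factorial coset with at least $\M(G)^{1/192}$ elements.
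\end{proposition}

\begin{proof}
We keep the notation of Proposition \ref{cosets} and may assume that $M=\M(G)>1$. Let $H\cong C_{n_1}\oplus\ldots\oplus C_{n_k}$, with $1<n_1\mid\ldots\mid n_k$, be a subgroup of $G'$ such that $|H|=M$ and $\dd(H)<n$. Set $\theta=n/\log M$. The sum of $\log n_i$ over all $i$ with $n_i-1>2\theta\log n_i$ is less than $n/(2\theta)=\frac12\log M$. Hence the other summands form a subgroup $H_1$ with $|H_1|\ge M^{1/2}$ and $\dd(H_1)<n$. Its exponent $m\ge 2$ satisfies $m-1\le2\theta\log m$. Since $\log m\le(m-1)/\sqrt m$, we obtain $\sqrt m\le2\theta$.

We write $m$ as a product of at most $8$ pairwise coprime factors. If $m<12^4$, then $m$ has at most $5$ prime divisors, and we take its factorization into prime powers. If $m\ge12^4$, we start with this factorization and merge two factors whenever their product is at most $m^{1/4}$. In the end, at most one factor is at most $m^{1/8}$, and there are at most $7$ larger ones. In both cases every factor $d$ is a prime power or satisfies
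\[
d\le m^{1/4}\le\sqrt m/12\le\theta/6\,.
\]
As $H_1$ is the direct sum of the groups $H_1[d]$, one of them, say $K=H_1[d]$, has order at least $M^{1/16}$. If $d\le\theta/6$, then $6\exp(K)\log|K|\le\theta\log M=n$, and we are done by Proposition \ref{cosets}.4.

Otherwise $K$ is a $p$-group with $\dd(K)\le\dd(H_1)<n$. We start with a decomposition of $K$ into cyclic summands and merge two summands $K_1,K_2$ whenever $\dd(K_1)+\dd(K_2)\le n/6$. In the end, at most one summand has $\dd\le n/12$, and there are at most $11$ others. Every summand satisfies condition 2. or 3. of Proposition \ref{cosets}, and one of them has order at least $|K|^{1/12}\ge M^{1/192}$.
\end{proof}

\section{Proof of the Main Results}\label{5}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Write $G=C_n\oplus G'$, so that $G'$ has rank $r-1$ and $M=\M_n(G')$. By Lemma \ref{reduction}, there is a nonempty set $X\subset G'$ with $\D(X)\le n$ and $\mu(G)\le\tau(n)|X|$. If $G'$ is trivial, then $|X|=1$ and both upper bounds hold. So we may assume for the upper bounds that $G'$ is nontrivial.

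1. Proposition \ref{general}.2 gives $|X|\le rM^7$, and Proposition \ref{lower} gives $\mu(G)\ge M^{1/192}$. Furthermore, $\mu(G)\ge r+1\ge2$ by \eqref{super}, and $\mu(G)\ge\mu(C_n)\ge c_0\tau(n)$ by Lemma \ref{known}.6. Thus $r\tau(n)M\le c_0^{-1}\mu(G)^{194}$, and the estimates for $\log\mu(G)$ follow.

2. The lower bound is Proposition \ref{cosets}.1. If $(r-1)(p-1)<n$, then $M\ge|G'[p]|\ge2^{r-1}$. Hence $r\le\lambda$, and Proposition \ref{pgroup} yields
\[
|X|\le\lambda^{2\log_2\lambda+4}M\,.
\]
Suppose that $(r-1)(p-1)\ge n$. Then $G'$ has a subgroup isomorphic to $C_p^s$, where $s=(n-1)/(p-1)$, and so $p^s\le M$. Since $\exp(G')\le M$, we have $\Omega(|G'|)\le(r-1)\lambda$. Now Proposition \ref{general}.1 yields
\[
|X|\le1+(r-1)\lambda M\le r\lambda M\,.
\]
This proves the upper bound. The last assertion follows because each of $r$, $\tau(n)$, and $\lambda$ is at most $\log_2(2|G|)$.
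\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
1. Let $M=\M(C_n^r)$ and $\lambda=\log_2(2M)$. Since $r\ge2$, we have $M\ge n$ and $\tau(n)\le\lambda$. Let $H\subset C_n^{r-1}$ be a subgroup with $|H|=M$ and $\dd(H)<n$. Its rank $k$ satisfies $k+1\le\min\{r,\lambda\}$. By Proposition \ref{cosets}.1, the group $C_n^{k+1}$ has a half-factorial subset consisting of $M$ nonzero elements. By \eqref{super} and Theorem \ref{main}.2,
\[
\frac{rM}{2\lambda}\le\Big\lfloor\frac r{k+1}\Big\rfloor M\le\mu(C_n^r)\le\lambda^{2\log_2\lambda+5}\,rM\,.
\]
As $M\ge n\to\infty$, the assertion follows.

2. An atom $A$ over a half-factorial subset of a group $G$ of exponent $n$ satisfies $|A|\le n\,\mathsf k(A)=n$. If $G$ has rank $r$, then Proposition \ref{general}.1 therefore gives
\begin{equation}\label{linear}
r+1\le\mu(G)\le1+r\,\Omega(n)\,p^s\,.
\end{equation}
By \eqref{super} and Fekete's lemma, $\gamma(n)$ exists and equals $\sup_r(\mu(C_n^r)-1)/r$. By \eqref{linear}, it lies between $1$ and $\Omega(n)p^s$. If $n$ is a prime power or even, then $s$ is an integer, and case 1. or 5. of Proposition \ref{cosets}, with $K\cong C_p^s$, shows that $\mu(C_n^{s+1})-1\ge p^s$.
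\end{proof}

\section{Concluding remarks and conjectures}\label{6}

Theorem \ref{main} answers Problem \ref{problem} on the logarithmic scale. Its proof shows that one of three constructions is always optimal up to a bounded power: a basis of $G$, a half-factorial subset of a cyclic subgroup, or a coset. By \eqref{linear}, $\mu(G)$ has the order of magnitude of the rank among all groups of a fixed exponent. We have not tried to optimize the exponents $1/192$ and $7$.

The exact value of $\mu(G)$ remains open, and so does its determination up to an absolute constant factor. For $p$-groups we expect that the power of $\lambda$ in Theorem \ref{main}.2 is unnecessary, and that unions of independent cosets are asymptotically optimal in large rank.

\begin{conjecture}
The following statements hold.
\begin{enumerate}
\item[\bf C1.] There is an absolute constant $C$ such that $\mu(G)\le C\,r\,\tau(n)\,\M(G)$ for every nontrivial $p$-group $G$ of rank $r$ and exponent $n$.
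\item[\bf C2.] If $n\to\infty$ through prime powers, then $\gamma(n)\sim p^s/(s+1)$, with $p$ and $s$ as in Corollary \ref{cor}.
\end{enumerate}
\end{conjecture}

Both statements agree with the formula $\mu(C_p^r)=1+rp/2$ for even $r$, where $\M(C_p^r)=p$ and $s=1$. Corollary \ref{cor}.2 proves the lower bound in {\bf C2}, and the upper bound up to the factor $(s+1)\Omega(n)$.

\end{document}
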